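\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{no}{\textbf{Note}}
\newtheorem{rem}{\textbf{Remark}}
\newtheorem{exa}{\textbf{Example}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\pagestyle{plain}
\mainmatter

\title{The Secrecy Capacity of Linear Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the largest file that a linear exact-repair regenerating code can keep secret from an eavesdropper who observes the repair data of $l$ nodes. The result holds for all $l<k\le d<n$, all node sizes $\alpha$ and all helper bandwidths $\beta$. The secrecy capacity is attained by space sharing among $k-l$ precoded cascade codes. The main work is the converse. We attach minimal polynomial bases to the repair maps of the whole code and of each node, and show that secrecy, reconstruction and regeneration all become linear inequalities on the distributions of the degrees of these bases. As a consequence, MSR codes are never optimal for secure storage when $l\ge1$, even at their own operating point.

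{\bf Key Words: } Regenerating Codes, Exact Repair, Secrecy Capacity, Cascade Codes, Minimal Bases.
\end{abstract}

\section{INTRODUCTION}

A distributed storage system protects a file against node failures by storing it redundantly and rebuilding each lost node from the surviving ones. Every such repair moves data across the network. An eavesdropper who watches a repair may therefore learn more than the repaired node will ever store. This paper determines how much can be stored secretly in spite of this leakage, when storage and repair are linear.

\subsection{Regenerating Codes.}

In a regenerating code \cite{Dimakis} with parameters $\{n,k,d,\alpha,\beta\}$, each of $n$ nodes holds $\alpha$ symbols. Any $k$ nodes determine the encoded data, and a failed node can be rebuilt from any $d$ helpers, each sending $\beta$ symbols. We consider exact repair, where the new node is a copy of the old one. The tradeoff between $\alpha$ and $\beta$ runs from the minimum bandwidth (MBR) point $\alpha=d\beta$ to the minimum storage (MSR) point $\alpha=(d-k+1)\beta$.

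The best known general constructions are the cascade codes of Elyasi and Mohajer \cite{Cascade} and the moulin codes of Duursma, Li and Wang \cite{Moulin}, which have the same parameters. Put
\begin{equation}\label{Adef}
A(j,\mu)=\sum_{i=0}^{\mu}(d-k)^{\mu-i}\binom ji ,
\end{equation}
with $0^0=1$ and $A(j,\mu)=0$ for $\mu<0$. The code of \emph{mode} $\mu$ has
\begin{equation}\label{modes}
\alpha_\mu=A(k,\mu),\qquad \beta_\mu=A(k-1,\mu-1).
\end{equation}
For $k=d$ these are the parameters of determinant codes \cite{Det}. In that case, and without secrecy, they are optimal among linear codes \cite{Prakash,Short}, and Tian \cite{Tian} has recently proved them optimal among all codes.

\subsection{Secure Regenerating Codes.}

The $(l_1,l_2)$-eavesdropper of \cite{Shah} reads the contents of $l_1$ nodes and the repair data of $l_2$ further nodes. Repair data determine contents, so the strongest eavesdropper on $l=l_1+l_2$ nodes has $l_1=0$. We study this eavesdropper, which is the one of \cite{Pawar} and is called Type-II in \cite{Tandon}.

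{\bf Related work:} Pawar, El Rouayheb and Ramchandran \cite{Pawar} proved that the secure file size satisfies
\begin{equation}\label{cutset}
B^{(s)}\le\sum_{i=l}^{k-1}\min\{\alpha,(d-i)\beta\},
\end{equation}
and Shah, Rashmi and Kumar \cite{Shah} attained this bound at the MBR point. Later work followed two lines.

The first line assumes that the underlying code is an MSR code. After the work of Rawat et al.\ \cite{RawatEtAl} on $l\le2$, Goparaju et al.\ \cite{Goparaju} proved for linear MSR codes that
\begin{equation}\label{msr}
B^{(s)}\le(k-l)\Big(1-\frac1{d-k+1}\Big)^{l}\alpha .
\end{equation}
Huang, Parampalli and Xian \cite{Huang} reduced the MSR problem to the joint entropy of the repair data leaving one helper, and refined (\ref{msr}) for small $\beta$. The bound (\ref{msr}) was attained by Rawat \cite{Rawat} for $d=n-1$, and by Rameshwar and Kashyap \cite{Rameshwar} for all $d$.

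The second line asks for the secrecy capacity at every $(\alpha,\beta)$. Tandon et al.\ \cite{Tandon} settled all systems with $n\le4$. Shao et al.\ \cite{Shao} and Ye et al.\ \cite{Ye} showed that the MBR point is the only corner of the tradeoff when $l$ is large enough. The case $(n,k,d,l)=(7,6,6,1)$, which has two corners, was also solved in \cite{Shao}. Elmahdy, Kleckler and Mohajer \cite{Elmahdy} constructed secure determinant codes for $k=d$. To our knowledge, no published converse gives the general tradeoff, even for linear codes.

{\bf Contributions:} We characterize the secrecy capacity of linear regenerating codes for all parameters. Let
\begin{equation}\label{Bmu}
B_\mu=(k-l)A(k-l,\mu)-\binom{k-l}{\mu+1}.
\end{equation}
Theorem \ref{main} states that the capacity equals
\begin{equation}\label{LP}
\max\Big\{\sum_{\mu=1}^{k-l}\lambda_\mu B_\mu:\ \lambda_\mu\ge0,\ \sum_{\mu=1}^{k-l}\lambda_\mu\alpha_\mu\le\alpha,\ \sum_{\mu=1}^{k-l}\lambda_\mu\beta_\mu\le\beta\Big\}.
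\end{equation}
Achievability comes from precoding the known codes, and our contribution is the converse. Like \cite{Huang}, we reduce the problem to the repair data leaving a single helper. We describe those data by a list of integers, the minimal indices of their repair maps. The reduction leaves a family of scalar inequalities, which we verify for every vertex of the dual of (\ref{LP}). For $l=0$ the theorem says that cascade codes are optimal among linear codes. For $l\ge1$ it shows that the capacity at the MSR point is strictly larger than (\ref{msr}). Table \ref{Tab} compares the results.

The converse assumes linear storage and repair, although the precoding may be arbitrary. As in \cite{Huang,Rawat}, any $k$ nodes are assumed to determine all stored data, including the random keys. Some papers, such as \cite{Ye}, require only the secret file to be recoverable. Section 4.4 extends the theorem to that weaker requirement when $l\le1$, when $k=d$, and when $8d\le9k$ and $2l\le k$.

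\begin{table}[ht]
\begin{center}
\caption{Exact repair with the repair data of $l$ nodes eavesdropped}\label{Tab}
\begin{tabular}{|c|c|c|}
\hline
Citation & Range & Result\\ \hline
\cite{Pawar,Shah} & MBR point & capacity\\ \hline
\cite{Goparaju,Huang,Rawat,Rameshwar} & linear MSR codes & optimum within this class\\ \hline
\cite{Tandon,Shao,Ye} & $n\le4$; large $l$; $(7,6,6,1)$ & capacity\\ \hline
\cite{Elmahdy} & $k=d$ & constructions\\ \hline
\cite{Tian} & $k=d$, $l=0$ & capacity\\ \hline
This paper & all $n,k,d,l,\alpha,\beta$ & capacity of linear codes\\ \hline
\end{tabular}
\end{center}
\end{table}

{\bf Organization:} Section 2 fixes the model and recalls minimal polynomial bases. Section 3 derives an upper bound from two weight sequences and describes the codes. Section 4 constructs the weights and proves the main theorem. Section 5 concludes.

\section{PRELIMINARIES}

This section contains the notation, the one algebraic tool that we need, and the standard first step in bounding the secure file size.

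\subsection{Notation}

Throughout, $0\le l<k\le d<n$, and
\[
r=d-k,\qquad s=r+1,\qquad m=k-l .
\]
The superscript in $B^{(s)}$ only stands for ``secure''. Intervals $[i,j]$ consist of integers, and $x^+=\max\{x,0\}$. For a sequence $f$ we write
\[
\Delta f(e)=f(e+1)-f(e),\qquad \Delta^2f(e)=\Delta f(e)-\Delta f(e-1).
\]
The sequence $e\mapsto ef(e)$ is written $ef$. Its value at $0$ is $0$, and
\begin{equation}\label{leibniz}
\Delta^2(ef)(e)=(e-1)\Delta^2f(e)+2\Delta f(e).
\end{equation}
A product of nonnegative convex sequences is convex if all factors are monotone in the same direction. We will often use
\begin{equation}\label{eta}
\eta(e)=\frac{\binom{k-e}{l}}{\binom kl}=\frac{\binom me}{\binom ke},\qquad e\in[0,k].
\end{equation}
It is nonnegative, nonincreasing and convex, and $(k-e)\eta(e+1)=(m-e)\eta(e)$ for $e<k$.

\begin{definition}(Linear Regenerating Code): A linear regenerating code over a finite field $\F$ is a subspace $C\subseteq(\F^\alpha)^n$ with two properties.

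1. Reconstruction: a codeword $c=(c_1,\dots,c_n)$ is determined by any $k$ of its blocks.

2. Regeneration: for every node $j$ and every set of $d$ other nodes, there are linear maps $\varphi_{ij}$ of rank at most $\beta$, one for each helper $i$, such that the values $\varphi_{ij}(c_i)$ determine $c_j$. The maps may depend on the helper set.
\end{definition}

\subsection{Minimal Polynomial Bases}

A \emph{family} $\cV=(V,(\varphi_j)_{j\in I})$ is a finite-dimensional vector space $V$ together with $N=|I|$ linear maps defined on it. Fix distinct scalars $t_j$, $j\in I$. For a polynomial $w\in V[t]$ put
\[
\ev(w)=\big(\varphi_j(w(t_j))\big)_{j\in I}\in\bigoplus_{j\in I}\varphi_j(V),\qquad \sigma w=\frac{w-w(0)}t .
\]
By interpolation, $\ev$ is already surjective on the polynomials of degree less than $N$. For each integer $v$ we define three spaces, all zero when $v<0$:
\begin{equation}
\left\{\begin{aligned}
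&M_v=\{w\in V[t]:\ \deg w\le v,\ \ev(w)=0\},\\
&L_v=\{\text{the coefficient of }t^v\text{ in }w:\ w\in M_v\},\\
&Z_v=\operatorname{span}\{\ev(\sigma^pw):\ w\in M_v,\ p\ge0\}.
\end{aligned}\right.
\end{equation}
Multiplication by $t$ gives $L_v\subseteq L_{v+1}$. With $\Pi=\prod_j(t-t_j)$ we have $\Pi V\subseteq M_N$, so $L_N=V$.

\begin{definition}(Minimal Indices): The indices of $\cV$ are the integers $e_1\le\dots\le e_{\dim V}$ in $[0,N]$ determined by $|\{a:e_a\le v\}|=\dim L_v$. We write $\langle f,\cV\rangle=\sum_af(e_a)$.
\end{definition}

The next lemma belongs to the classical theory of minimal bases and their state spaces \cite{Forney}. We include the short proof.

\begin{lemma}\label{basis}
For every family and every $v$,
\[
\dim M_v=\sum_a(v+1-e_a)^+,\qquad \sum_ae_a=\sum_{j\in I}\rank\varphi_j,\qquad \dim Z_v=\sum_{a:\,e_a\le v}e_a .
\]
\end{lemma}

\begin{proof}
Choose $b_a\in M_{e_a}$ of degree $e_a$ such that, for each $v$, the leading coefficients of those with $e_a\le v$ form a basis of $L_v$. Successive cancellation of leading coefficients shows that the polynomials $t^pb_a$ with $p+e_a\le v$ form a basis of $M_v$. This is the first formula. For $v=N$ we also have $\dim M_N=(N+1)\dim V-\sum_j\rank\varphi_j$, which gives the second.

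It follows that $Z_v$ is spanned by the vectors $\ev(\sigma^pb_a)$ with $1\le p\le e_a\le v$. The polynomial $\sigma^p\Pi$ is monic of degree $N-p$ for $p\le N$. Hence $Z_N$ is all of $\bigoplus_j\varphi_j(V)$, whose dimension is $\sum_ae_a$. This equals the number of spanning vectors, so they are independent, and the third formula follows. \qed
\end{proof}

\begin{rem}
Suppose that a helper sends some of its stored symbols, without coding, to each failed node in $I$. Then it has one index per symbol, equal to the number of nodes that receive the symbol. Minimal indices extend this count to arbitrary linear repair.
\end{rem}

\subsection{A Universal Upper Bound}

$\blacktriangleright$\emph{\textbf{Eavesdropper Model:}} A secret file $D$ is mapped by an arbitrary randomized encoder to a codeword $W\in C$, from which $D$ can be recovered. For every set $F$ of $l$ nodes, $D$ must be independent of the collection $S^F$ of all repair data sent to $F$, over all helper sets. The secure file size is $B^{(s)}=H(D)$, measured in symbols of $\F$.

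For real $\alpha,\beta>0$, the \emph{secrecy capacity of linear codes} is the supremum of $B^{(s)}/b$. It is taken over all integers $b\ge1$, all finite fields, and all such secure codes with node size at most $b\alpha$ and helper bandwidth at most $b\beta$.

\begin{no}
In all upper bounds we keep only the first $d+1$ nodes and the repairs among them. This preserves secrecy. So we assume $n=d+1$, and there is one map $\varphi_{ij}$ for each pair $i\ne j$.
\end{no}

Let $C^F$ be the space of codewords for which all repair data sent to $F$ vanish. The following is the usual starting point, as in \cite{Huang}.

\begin{lemma}\label{universal}
For every set $F$ of $l$ nodes, $B^{(s)}\le\dim C^F$.
\end{lemma}

\begin{proof}
We have $H(D)=H(D|S^F)\le H(W|S^F)$, and $S^F$ confines $W$ to a coset of $C^F$. \qed
\end{proof}

The rest of the converse concerns only dimensions, which do not change when $\F$ is extended. We may therefore fix distinct scalars $t_1,\dots,t_n$, one for each node.

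\section{DATA SECRECY FOR LINEAR REGENERATING CODES}

We first establish the inequalities satisfied by minimal indices and combine them into an upper bound. We then describe the codes that will meet it.

\subsection{Properties of Minimal Indices}

For $j\in I$, let $\cV^{-j}$ be the family obtained from $\cV$ by deleting $\varphi_j$.

\begin{lemma}\label{delete}
Let $N\ge1$, and let $f$ be a sequence on $[0,N-1]$. Let $\theta$ be nondecreasing on $[1,N-1]$, with $\theta(e)\ge f(e)-f(e-1)$. Then
\[
\sum_{j\in I}\langle f,\cV^{-j}\rangle\le\langle f^*,\cV\rangle ,
\]
where $f^*(0)=Nf(0)$ and $f^*(e)=Nf(e-1)+(N-e)\theta(e)$ for $e\in[1,N]$. The last term is read as zero when $e=N$.
\end{lemma}

\begin{proof}
Mark the objects of $\cV^{-j}$ by a superscript $j$. We have $M_v\subseteq M^j_v$ and $(t-t_j)M_v^j\subseteq M_{v+1}$. Thus $L_v\subseteq L^j_v\subseteq L_{v+1}$, which means $e^j_a\in\{e_a-1,e_a\}$. Let $\delta_a$ be the number of $j$ for which $e^j_a=e_a-1$. We claim that
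\begin{equation}\label{drops}
\sum_{a:\,e_a\le v}\delta_a\le\sum_{a:\,e_a\le v}e_a\quad\text{for all }v,\text{ with equality for }v=N .
\end{equation}
The equality follows from the second formula of Lemma \ref{basis}. By the first formula, the left side equals
\[
\sum_j\big(\dim M^j_{v-1}-\dim M_{v-1}\big)=\sum_j\dim\ev(M^j_{v-1}).
\]
The space $\ev(M^j_{v-1})$ lies in the summand $\varphi_j(V)$, so these spaces are independent. If $w\in M^j_{v-1}$, then $w'=(t-t_j)w$ lies in $M_v$, and
\begin{equation}\label{shift}
\sigma^pw'=\sigma^{p-1}w-t_j\sigma^pw\qquad(p\ge1).
\end{equation}
Hence $w=\sum_{p\ge1}t_j^{p-1}\sigma^pw'$, and $\ev(w)\in Z_v$. The third formula of Lemma \ref{basis} now gives (\ref{drops}).

If $e_a$ is $0$ or $N$, then $\delta_a=e_a$ and $\sum_jf(e^j_a)=f^*(e_a)$. Otherwise
\[
\sum_jf(e^j_a)=Nf(e_a-1)+(N-\delta_a)\big(f(e_a)-f(e_a-1)\big)\le f^*(e_a)+(e_a-\delta_a)\theta(e_a).
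\]
Since $\theta$ is nondecreasing, (\ref{drops}) and summation by parts show that the terms $(e_a-\delta_a)\theta(e_a)$ have a nonpositive sum. \qed
\end{proof}

\begin{lemma}\label{kernels}
If $N\ge l$, then
\[
\sum_{F\subseteq I,\ |F|=l}\dim\bigcap_{j\in F}\ker\varphi_j\ \le\ \sum_a\binom{N-e_a}{l}.
\]
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=l$ both sides equal $\dim L_0$. For $N>l$, add the inequalities for the families $\cV^{-j}$. Each $F$ is counted $N-l$ times. Apply Lemma \ref{delete} to the convex sequence $f(e)=\binom{N-1-e}{l}$, with $\theta(e)=f(e)-f(e-1)$. Then
\[
f^*(e)=ef(e-1)+(N-e)f(e)=(N-l)\binom{N-e}{l},
\]
and division by $N-l$ completes the step. \qed
\end{proof}

A code gives two kinds of families. For a node $i$ and a set $I$ of other nodes, let
\[
\cV_{i,I}=\big(\F^\alpha,(\varphi_{ij})_{j\in I}\big).
\]
For a set $K$ of $k$ nodes, let
\[
\cC_K=\big(C,(\varphi_j)_{j\in K}\big),\qquad \varphi_j(c)=\big(\varphi_{ij}(c_i)\big)_{i\ne j}.
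\]
The first describes what one helper sends, and the second describes what the nodes of $K$ receive.

\begin{lemma}\label{code}
For every set $K$ of $k$ nodes and every $v$,
\begin{align}
\dim L_v(\cC_K)&\le\sum_{i\in K}\dim L_{v-1}(\cV_{i,K\setminus i}),\label{rec}\\
\dim Z_v(\cC_K)&\le\sum_{i\in K}\dim Z_{v-1}(\cV_{i,K\setminus i})+\sum_{i\notin K}\dim Z_v(\cV_{i,K}).\label{rep}
\end{align}
\end{lemma}

\begin{proof}
Let $c(t)\in M_v(\cC_K)$. For $i\notin K$, its block $c_i(t)$ lies in $M_v(\cV_{i,K})$ by definition. For $i\in K$, the codeword $c(t_i)$ sends only zeros to node $i$, so regeneration forces $c_i(t_i)=0$. Since the $t_j$ are distinct,
\begin{equation}\label{divide}
c_i(t)=(t-t_i)w_i(t)\quad\text{with}\quad w_i\in M_{v-1}(\cV_{i,K\setminus i}),\qquad i\in K .
\end{equation}

1. The coefficient of $t^v$ in $c(t)$ is a codeword. By (\ref{divide}), its block at $i\in K$ lies in $L_{v-1}(\cV_{i,K\setminus i})$. These $k$ blocks determine it, which proves (\ref{rec}).

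2. The entries of $\ev(\sigma^pc)$ are $\varphi_{ij}((\sigma^pc_i)(t_j))$ for $j\in K$ and $i\ne j$. Group them by the helper $i$. For $i\notin K$ the group lies in $Z_v(\cV_{i,K})$. For $i\in K$ it lies in $Z_{v-1}(\cV_{i,K\setminus i})$, by (\ref{divide}) and (\ref{shift}). So $Z_v(\cC_K)$ is contained in the direct sum of these spaces, which proves (\ref{rep}). \qed
\end{proof}

\begin{rem}
Lemmas \ref{universal} and \ref{kernels} bound the secure file size by the indices of the whole code. Lemma \ref{code} bounds those by the indices of single helpers. Some of these helpers serve $k-1$ nodes and the others serve $k$, and Lemma \ref{delete} compares the two kinds.
\end{rem}

\subsection{An Upper Bound from Two Weight Sequences}

Let $\hat g$ be a sequence on $[1,k]$ and $\theta$ a sequence on $[1,k-1]$. Put $\hat h=\eta-e\hat g$ on $[0,k]$ and $\hat q=\eta-\hat g$ on $[1,k]$. Define
\begin{equation}\label{Phi}
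\Phi(0)=k\hat q(1),\qquad \Phi(e)=se\hat g(e)+k\hat q(e)+(k-e)\theta(e)\quad(1\le e\le k),
\end{equation}
where the last term is zero for $e=k$.

\begin{theorem}\label{weights}
Let $x,y\ge0$, and suppose that:

{\rm(W1)} $\hat g$ and $\hat h$ are nonnegative and nonincreasing;

{\rm(W2)} $\theta$ is nondecreasing, and $\theta\ge\Delta\hat q$;

{\rm(W3)} $\Phi(e)\le x+ye/k$ for all $e\in[0,k]$.

\noindent Then every secure linear regenerating code satisfies $B^{(s)}\le x\alpha+y\beta$.
\end{theorem}

\begin{proof}
Fix a set $K$ of $k$ nodes. Averaging Lemma \ref{universal} over $F\subseteq K$ and applying Lemma \ref{kernels}, we get
\begin{equation}\label{start}
B^{(s)}\le\langle\eta,\cC_K\rangle=\langle\hat h,\cC_K\rangle+\langle e\hat g,\cC_K\rangle .
\end{equation}
By (W1), $\hat h$ and $\hat g$ are nonnegative combinations of the indicators of the sets $\{e\le v\}$. So (\ref{rec}), (\ref{rep}) and Lemma \ref{basis} give
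\begin{align}
\langle\hat h,\cC_K\rangle&\le\sum_{i\in K}\langle\hat h(e+1),\cV_{i,K\setminus i}\rangle,\label{hbound}\\
\langle e\hat g,\cC_K\rangle&\le\sum_{i\in K}\langle e\hat g(e+1),\cV_{i,K\setminus i}\rangle+\sum_{i\notin K}\langle e\hat g,\cV_{i,K}\rangle .\notag
\end{align}
Let $f(e)=\hat q(e+1)$, which equals $\hat h(e+1)+e\hat g(e+1)$. Then
\begin{equation}\label{perK}
B^{(s)}\le\sum_{i\in K}\langle f,\cV_{i,K\setminus i}\rangle+\sum_{i\notin K}\langle e\hat g,\cV_{i,K}\rangle .
\end{equation}
Sum this over all $K$. Every pair $(i,I)$ with $|I|=k-1$ and $i\notin I$ occurs once in the first term. Such an $I$ lies in exactly $n-k=s$ sets of size $k$ that avoid $i$. Therefore
\[
s\binom nkB^{(s)}\le\sum_K\sum_{i\notin K}\Big(\sum_{j\in K}\langle f,\cV_{i,K}^{-j}\rangle+s\langle e\hat g,\cV_{i,K}\rangle\Big)\le\sum_K\sum_{i\notin K}\langle\Phi,\cV_{i,K}\rangle ,
\]
where the second step is Lemma \ref{delete} with (W2).

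The family $\cV_{i,K}$ has $\alpha$ indices, and their sum is at most $k\beta$ by Lemma \ref{basis}. By (W3), each of the $s\binom nk$ terms on the right is at most $x\alpha+y\beta$. \qed
\end{proof}

\subsection{Secure Codes with the Cascade Parameters}

The code below is a reformulation of the moulin construction \cite{Moulin}. The use of tensor and exterior powers with square-zero repair operators is taken from there, and the count (\ref{count}) corresponds to its formula for repairing several nodes. Secrecy is added by coset coding \cite{Ozarow}. For $k=d$ the resulting parameters are those of \cite{Elmahdy}.

\begin{lemma}\label{achieve}
For every $n>d$, every $\mu\in[1,m]$ and every sufficiently large finite field, there is a secure linear regenerating code with $(\alpha,\beta,B^{(s)})=(\alpha_\mu,\beta_\mu,B_\mu)$.
\end{lemma}

\begin{proof}
Write $P=\F^d=P'\oplus P''$, where $P'$ consists of the first $k$ coordinates. Give node $i$ the functional $\xi_i=(1,t_i,\dots,t_i^{d-1})$ on $P$, with distinct $t_i\in\F$. Any $d$ of these functionals are independent on $P$, and any $k$ are independent on $P'$.

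Let $\cA$ be the tensor algebra of $P$ modulo the relations $w^2=0$ and $wp+pw=0$ for $w\in P'$, $p\in P$. It is the graded tensor product of the tensor algebra of $P''$ and the exterior algebra of $P'$. Its part $\cA_\mu$ of degree $\mu$ therefore has dimension $\alpha_\mu$. The odd derivation
\[
\partial_j(p_1\cdots p_\mu)=\sum_{i=1}^{\mu}(-1)^{i-1}\xi_j(p_i)\,p_1\cdots p_{i-1}p_{i+1}\cdots p_\mu
\]
kills the relations, so it acts on $\cA$. These operators have square zero, they anticommute, and
\begin{equation}\label{homotopy}
\partial_j(pa)+p\,\partial_ja=\xi_j(p)a\qquad(p\in P,\ a\in\cA).
\end{equation}

Let $\cA^F=\bigcap_{j\in F}\ker\partial_j$ and $P^F=\bigcap_{j\in F}\ker\xi_j$. Then $P^F\cA^F\subseteq\cA^F$. If $|F|<k$ and $j\notin F$, some $p\in P^F$ has $\xi_j(p)=1$. By (\ref{homotopy}), the kernel and the image of $\partial_j$ on $\cA^F$ then coincide. Thus $\dim\cA^F_\nu=\dim\cA_\nu^{F\cup j}+\dim\cA_{\nu-1}^{F\cup j}$ for all $\nu$. Comparing with $A(i+1,\nu)=A(i,\nu)+A(i,\nu-1)$, we obtain by induction
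\begin{equation}\label{count}
\dim\cA^F_\nu=A(k-|F|,\nu)\qquad(|F|\le k).
\end{equation}
In particular, $\partial_j$ has rank $\beta_\mu$ on $\cA_\mu$.

Let $C$ be the kernel of the multiplication map $P\otimes\cA_\mu\to\cA_{\mu+1}$. For $c\in C$, node $i$ stores $c_i=(\xi_i\otimes1)c$.

1. Reconstruction. Suppose that the nodes of a $k$-set $K$ store zero, so that $c\in P^K\otimes\cA_\mu$. The space $P^K$ has a basis $p_\nu+w_\nu$, $\nu\in[1,r]$, where the $p_\nu$ form a basis of $P''$ and $w_\nu\in P'$. Write $c=\sum_\nu(p_\nu+w_\nu)\otimes a_\nu$. If $c\ne0$, take the highest $P''$-degree that occurs among the $a_\nu$, and let $a'_\nu$ be their components of that degree. Then $\sum_\nu p_\nu a'_\nu=0$. The $p_\nu$ generate a free algebra, so all $a'_\nu$ vanish, a contradiction.

2. Regeneration. Helper $i$ sends $\partial_jc_i$ to node $j$. Any $d$ such messages determine $(1\otimes\partial_j)c$. By (\ref{homotopy}) and the definition of $C$, multiplication maps this tensor to $c_j$.

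3. Secrecy. For $|F|=l$, the space $C^F$ contains the kernel of $P^F\otimes\cA^F_\mu\to\cA^F_{\mu+1}$. By (\ref{count}),
\[
\dim C^F\ge(m+r)A(m,\mu)-A(m,\mu+1)=B_\mu .
\]
Hence there is a linear map $C\to\F^{B_\mu}$ that is surjective on every $C^F$. Indeed, its entries only have to avoid the zeros of $\binom nl$ nonzero determinants of order $B_\mu$. Encode a uniform secret as a uniformly random preimage under this map. Adding a suitable element of $C^F$ changes any secret into any other and leaves $S^F$ unchanged. So $S^F$ is independent of the secret. \qed
\end{proof}

\begin{rem}
The message from $i$ to $j$ does not depend on the other helpers. These codes are thus \emph{stable} in the sense of \cite{Huang}, and repeated repairs reveal nothing new.
\end{rem}

\section{SECRECY CAPACITY OF LINEAR REGENERATING CODES}

We now find weights for which Theorem \ref{weights} matches Lemma \ref{achieve}. The indices $e$ fall into two categories. Up to a threshold $u$, the weights are chosen to give equality in (W3), and we must prove that they are monotone. Beyond $u$, we must prove (W3) itself.

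From (\ref{Adef}), (\ref{modes}) and (\ref{Bmu}) we have, for $e\in[0,k]$,
\begin{equation}\label{recur}
\left\{\begin{aligned}
&\alpha_e=r\alpha_{e-1}+\tbinom ke,\qquad \beta_e=r\beta_{e-1}+\tfrac ek\tbinom ke,\\
&B_e=rB_{e-1}+\tbinom ke\Gamma(e),\qquad\text{where }\ \Gamma(e)=\eta(e)\Big(m+s-\frac{m+1}{e+1}\Big).
\end{aligned}\right.
\end{equation}
Here $B_{-1}=-1$ and $B_0=0$. Call a pair $x,y\ge0$ \emph{admissible} if $x\alpha_e+y\beta_e\ge B_e$ for $e\in[1,m]$. Since $\Gamma(e)=0$ for $e>m$, the inequality then holds for all $e\in[0,k]$.

Until the end of Section 4.2 we fix an admissible pair and a mode $\mu$ with
\begin{equation}\label{tight}
1\le\mu\le\min\{m,k-1\},\qquad x\alpha_\mu+y\beta_\mu=B_\mu ,
\end{equation}
and we put $u=\mu+1$. Define $h$ on $[0,k]$, and $g,q,z,q_0$ on $[1,k]$, by
\begin{equation}\label{hgq}
\left\{\begin{aligned}
&h(e)=\big(x\alpha_{e-1}+y\beta_{e-1}-B_{e-1}\big)\big/\tbinom ke,\\
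&g=(\eta-h)/e,\qquad q=\eta-g,\qquad z=\eta/e,\qquad q_0=\eta-z .
\end{aligned}\right.
\end{equation}
Then $h\ge0$, $h(0)=1$ and $h(u)=0$. Our weights are
\begin{equation}\label{choice}
\hat g(e)=\begin{cases}g(e),&e\le u,\\ z(e),&e\ge u,\end{cases}\qquad\quad
\theta(e)=\begin{cases}\Delta q(e),&e\le u,\\ (\Delta q(u))^+,&e>u,\end{cases}
\end{equation}
with $\theta$ defined on $[1,k-1]$ only. Thus $(\hat h,\hat q)=(h,q)$ up to $u$, and $(\hat h,\hat q)=(0,q_0)$ from $u$ on.

To describe $g$ explicitly, put $\kappa=r/s$, $x_*=m\kappa^l$ and
\begin{equation}\label{gstar}
f_j(e)=\frac{\binom{k-e}{j}}{\binom{k-1}{j}},\qquad g_*=\frac m{ks}\sum_{j=0}^{l-1}\kappa^{l-1-j}f_j,\qquad \psi(e)=\sum_{i\ge1}r^{i-1}\prod_{c=1}^i\frac{(e-c)^+}{k-e+c}.
\end{equation}
Note that $\eta=\frac mkf_l$, and that the coefficients of the $f_j$ in $g_*$ sum to at most $\frac mk$. The sequence $g_*$ is nonnegative and nonincreasing. The sequences $\psi$ and $e\psi$ are nondecreasing and convex on $[0,k]$.

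\begin{lemma}\label{identities}
We have
\begin{equation}\label{grec}
(k-e)g(e+1)=r\,e\,g(e)+m\eta(e)-x-ye/k\qquad(0\le e<k),
\end{equation}
and $rk\,g(k)+m\eta(k)\le x+y$. Moreover,
\begin{equation}\label{closed}
g=g_*-c_1-c_2\psi,\qquad\text{where}\quad c_1=\frac{x-x_*}k,\quad c_2=\frac{s(x-x_*)+y}{k}\ge0 .
\end{equation}
The sequence $g_*$ satisfies (\ref{grec}) with $(x_*,0)$ in place of $(x,y)$.
\end{lemma}

\begin{proof}
Let $G(e)=mA(m,e-1)-x\alpha_{e-1}-y\beta_{e-1}$. Then $G(e)=e\binom keg(e)$ on $[0,k]$, and $G(k+1)=B_k-x\alpha_k-y\beta_k\le0$. The first two assertions follow from
\[
G(e+1)-rG(e)=\tbinom ke\big(m\eta(e)-x-ye/k\big),\qquad e\in[0,k].
\]
Definition (\ref{Adef}) also gives
\[
A(j,\nu)=\kappa A(j+1,\nu)+\tfrac1s\tbinom j\nu,\qquad \alpha_\nu=s\beta_\nu+\tbinom{k-1}{\nu}.
\]
Applying the first identity for $j=m,\dots,k-1$ and then the second, we find
\[
G(e)=\frac ms\sum_{j=0}^{l-1}\kappa^{l-1-j}\binom{k-1-j}{e-1}-kc_1\binom{k-1}{e-1}-kc_2\beta_{e-1}.
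\]
For $e\in[1,k]$, division by $k\binom{k-1}{e-1}$ gives the formula for $g$. For $e=k+1$ it reads $G(k+1)=-kc_2\beta_k$, so $c_2\ge0$. The identities hold for all real $x,y$, and $(x,y)=(x_*,0)$ gives $g=g_*$. \qed
\end{proof}

\subsection{Category 1: Indices up to the Threshold}

We first show that (\ref{tight}) limits how large $\mu$ can be.

\begin{lemma}\label{pareto}
We have $x+y\mu/k\le\Gamma(\mu)$ and
\begin{equation}\label{rate}
\frac dk\ \ge\ \frac{\mu+1}{2\mu}\Big(1-\frac lk\Big)^{-(\mu-1)} .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{recur}) and (\ref{tight}),
\[
0=r\big(x\alpha_{\mu-1}+y\beta_{\mu-1}-B_{\mu-1}\big)+\tbinom k\mu\big(x+y\mu/k-\Gamma(\mu)\big).
\]
The first bracket is nonnegative, which proves the first assertion. Admissibility at $e=1$ says $dx+y\ge k\Gamma(1)$. Hence $\Gamma(\mu)\ge x+y/d\ge k\Gamma(1)/d$, that is, $d/k\ge\Gamma(1)/\Gamma(\mu)$. Finally, $\eta(e+1)\le(1-l/k)\eta(e)$, and since $s\ge1$,
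\[
\Big(m+s-\frac{m+1}2\Big)\Big/\Big(m+s-\frac{m+1}{\mu+1}\Big)\ \ge\ \frac{\mu+1}{2\mu}.
\]
Together these give (\ref{rate}). \qed
\end{proof}

\begin{theorem}\label{convex}
The sequence $q$ is convex on $[1,\min\{u+1,k\}]$, and $h$ is convex on $[0,u]$.
\end{theorem}

\begin{proof}
By (\ref{closed}), $q=(\eta-g_*)+c_1+c_2\psi$ and $h=(\eta-eg_*)+c_1e+c_2e\psi$. It therefore suffices to prove
\begin{align}
\Delta^2g_*(e)&\le\Delta^2\eta(e)&&(2\le e\le\min\{u,k-1\}),\label{need1}\\
\Delta^2(eg_*)(e)&\le\Delta^2\eta(e)&&(1\le e\le\mu).\label{need2}
\end{align}
For $e\in[1,k-1]$, direct calculation gives
\begin{equation}\label{fdiff}
\Delta f_j(e)=-\frac{\binom{k-e-1}{j-1}}{\binom{k-1}j},\qquad
\Delta^2f_j(e)=\frac{\binom{k-e-1}{j-2}}{\binom{k-1}j}=\frac{j(j-1)\,f_j(e-1)}{(k-e+1)(k-e)}.
\end{equation}

1. Suppose that $lu\le2k$. Let $e$ be as in (\ref{need1}). We claim that $\Delta^2f_{j-1}(e)\le\Delta^2f_j(e)$ for $1\le j\le l$. For $j\le2$ the left side is zero. For $j\ge3$ we use
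\[
f_j(e-1)=\frac{k-e+2-j}{k-j}\,f_{j-1}(e-1).
\]
The claim then reduces to $(j-2)(k-j)\le j(k-e+2-j)$, which is $je\le2k$. So $\Delta^2g_*(e)\le\frac mk\Delta^2f_l(e)$, and this is (\ref{need1}).

Next let $1\le e\le\mu$ and $j\le l-1$. By (\ref{leibniz}) and (\ref{fdiff}), $\Delta^2(ef_j)(e)\le0$ when $j\le1$. When $j\ge2$, it is a nonnegative multiple of
\[
(e-1)(j-1)-2(k-e-j+1)=(e+1)(j+1)-2k-2,
\]
which is negative because $(e+1)(j+1)\le ul$. Thus $\Delta^2(eg_*)(e)\le0$, and (\ref{need2}) follows.

2. Suppose that $lu>2k$. Then $\mu\ge2$ and $1-l/k<(\mu-1)/(\mu+1)$. By (\ref{rate}),
\[
\frac dk>\frac{\mu+1}{2\mu}\Big(1+\frac2{\mu-1}\Big)^{\mu-1}\ge2 .
\]
Indeed, the middle term is $9/4$ for $\mu=2$, and the power is at least $4$ for $\mu\ge3$. Hence $s>k$. Now $c_2\ge0$ and Lemma \ref{pareto} give
\[
x_*\le x+y/s\le x+y\mu/k\le\Gamma(\mu)\le(m+s)\eta(\mu).
\]
Apply (\ref{grec}) to $g_*$ at $e=\mu$, and use $g_*(\mu+1)\le g_*(\mu)$. This gives
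\[
s(\mu-1)g_*(\mu)\le(s\mu-k)g_*(\mu)\le x_*-m\eta(\mu)\le s\eta(\mu).
\]
Since $f_j(e+1)=(1-\frac j{k-e})f_j(e)$, the ratio $g_*/\eta$ is nondecreasing on $[1,m]$. So $g_*\le\eta/(\mu-1)$ on all of $[1,\mu]$. For $e$ as in (\ref{need1}), formula (\ref{fdiff}) now yields
\[
\Delta^2g_*(e)\le\frac{l(l-1)\,g_*(e-1)}{(k-e+1)(k-e)}\le\frac{\Delta^2\eta(e)}{\mu-1}.
\]
This proves (\ref{need1}). With (\ref{leibniz}) and $\Delta g_*\le0$ it also proves (\ref{need2}), because $e-1\le\mu-1$ there. \qed
\end{proof}

\begin{corollary}\label{low}
The weights (\ref{choice}) satisfy {\rm(W1)}, the sequence $\theta$ is nondecreasing, and {\rm(W3)} holds for $e\le u$, with equality when also $e<k$.
\end{corollary}

\begin{proof}
By (\ref{closed}), $g$ is nonincreasing. So is $z$, and $g(u)=z(u)$ and $z\ge0$. On $[0,u]$ the sequence $h$ is convex and nonnegative and ends at zero, so it is nonincreasing. This proves (W1). Convexity of $q$ makes $\theta$ nondecreasing.

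For $e\le\min\{u,k-1\}$, substitute $q=\eta-g$ in (\ref{Phi}) and use $e\eta(e)+(k-e)\eta(e+1)=m\eta(e)$. We obtain
\[
\Phi(e)=r\,e\,g(e)+m\eta(e)-(k-e)g(e+1),
\]
which equals $x+ye/k$ by (\ref{grec}). If $e=u=k$, then $k\eta(k)=m\eta(k)$ gives $\Phi(k)=rk\,g(k)+m\eta(k)\le x+y$. \qed
\end{proof}

\subsection{Category 2: Indices beyond the Threshold}

\begin{theorem}\label{high}
The weights (\ref{choice}) satisfy {\rm(W2)} and {\rm(W3)}.
\end{theorem}

\begin{proof}
We have $\theta(e)=\Delta\hat q(e)$ for $e<u$. By Corollary \ref{low} we may assume $u<k$, and it remains to show that
\begin{equation}\label{tail}
\theta(e)\ge\Delta q_0(e)\quad\text{and}\quad\Delta\Phi(e)\le y/k\qquad(u\le e<k).
\end{equation}

For $e\in[1,k-1]$ put
\[
\zeta(e)=-\Delta z(e),\qquad\gamma(e)=\frac{l\,e(e+1)}{k-e+le},\qquad\Omega(e)=s\Delta\eta(e)+(k-1)\Delta q_0(e).
\]
The sequence $\zeta$ is nonnegative and nonincreasing, because $z$ is nonincreasing and convex. The sequence $\gamma$ is nondecreasing: it vanishes if $l=0$, and otherwise $1/\gamma(e)=\frac{k-e}{le(e+1)}+\frac1{e+1}$. From $\Delta\eta(e)=-l\eta(e)/(k-e)$ we get
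\begin{equation}\label{factor}
\Delta\eta=-\gamma\zeta,\qquad\Delta q_0=(1-\gamma)\zeta,\qquad\Omega=(k-1-d\gamma)\zeta .
\end{equation}
So $(\Delta q_0)^+$ and $\Omega^+$ are nonincreasing.

Write $X=\Delta q(u-1)$, $Y=\Delta q(u)$, $X_0=\Delta q_0(u-1)$ and $Y_0=\Delta q_0(u)$. The sequence $q-q_0=h/e$ is nonnegative and vanishes at $u$. Together with Theorem \ref{convex}, this gives
\begin{equation}\label{XY}
X\le X_0,\qquad Y\ge\max\{X,Y_0\}.
\end{equation}
Thus $\theta(u)=Y\ge Y_0$, and for $e>u$ we have $\theta(e)=Y^+\ge Y_0^+\ge\Delta q_0(e)$. This is the first half of (\ref{tail}).

For the second half, recall that $\Phi(e)=s\eta(e)+kq_0(e)+(k-e)\theta(e)$ when $e\ge u$.

1. Suppose that $Y<0$. Then $\Delta\Phi(u)=s\Delta\eta(u)+kY_0-(k-u)Y\le uY<0$. For $e>u$ we have $\Delta\Phi(e)=s\Delta\eta(e)+k\Delta q_0(e)\le0$.

2. Suppose that $Y\ge0$. For $e\ge u$ we then have $\theta(e)=Y$, so
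\[
\Delta\Phi(e)=s\Delta\eta(e)+k\Delta q_0(e)-Y\le\Omega(e)\le\Omega(u)^+ .
\]
It is enough to prove $\Omega(u)\le y/k$ under the assumption $\Omega(u)>0$.

By (\ref{factor}), this assumption gives $\zeta(u)>0$, hence $u\le m$, and also $d\gamma(u)<k-1$. In particular $\gamma(u)<1$, which means $lu^2<k-u$. So $m-u+1>l(u^2-1)\ge l(u-1)$. For $l\ge1$ we have $\Delta^2\eta(u)=-\frac{l-1}{m-u+1}\Delta\eta(u)$, and therefore
\begin{equation}\label{small}
(u-1)\Delta^2\eta(u)\le\gamma(u)\zeta(u)\le\zeta(u).
\end{equation}
This also holds trivially for $l=0$. Let $\varepsilon=X_0-Y_0=\Delta^2z(u)-\Delta^2\eta(u)$. Applying (\ref{leibniz}) to $\eta=ez$, we get
\[
(u-1)\varepsilon=2\zeta(u)-(u-2)\Delta^2\eta(u)\ge\zeta(u).
\]
Combining this with (\ref{small}), $k-1>d\gamma(u)$ and $d\ge s$, we find $\varepsilon>0$ and
\begin{equation}\label{ends}
s(u-1)\varepsilon\ge s\Delta^2\eta(u),\qquad(k-1)\varepsilon\ge s\Delta^2\eta(u).
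\end{equation}

By Corollary \ref{low}, $y/k=\Phi(u)-\Phi(u-1)$. Since $eg=\eta-h$ and $h(u-1)=(u-1)(X_0-X)$, this reads
\[
y/k=s\Delta\eta(u-1)+s(u-1)(X_0-X)+(u-1)X+(k-u)Y .
\]
Subtract $\Omega(u)=s\Delta\eta(u)+(k-1)Y_0$ and use (\ref{XY}). The result is
\[
y/k-\Omega(u)+s\Delta^2\eta(u)\ \ge\ s(u-1)(X_0-X)+(u-1)(X-Y_0)+(k-u)(X-Y_0)^+ .
\]
As a function of $X\le X_0$, the right side is nonincreasing up to $Y_0$ and affine from $Y_0$ to $X_0$. Its values at these two points are $s(u-1)\varepsilon$ and $(k-1)\varepsilon$. By (\ref{ends}) it is at least $s\Delta^2\eta(u)$. Hence $\Omega(u)\le y/k$. \qed
\end{proof}

\subsection{Putting Together}

\begin{theorem}\label{main}
For all $0\le l<k\le d<n$ and all $\alpha,\beta>0$, the secrecy capacity of linear exact-repair regenerating codes equals (\ref{LP}). Equivalently, the closure of the set of achievable pairs $(\alpha/B^{(s)},\beta/B^{(s)})$ is
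\[
\operatorname{conv}\Big\{\Big(\frac{\alpha_\mu}{B_\mu},\frac{\beta_\mu}{B_\mu}\Big):\ 1\le\mu\le k-l\Big\}+\mathbb{R}_{\ge0}^2 .
\]
\end{theorem}

\begin{proof}
Direct sums of the codes in Lemma \ref{achieve} realize, after scaling, every rational feasible vector $\lambda$ in (\ref{LP}). So the capacity is at least (\ref{LP}).

By linear programming duality, (\ref{LP}) equals $x\alpha+y\beta$ for some vertex $(x,y)$ of the polygon of admissible pairs. We show that every secure linear code satisfies $B^{(s)}\le x\alpha+y\beta$ with its own node size and bandwidth.

1. If $x=0$, then $y\ge B_1=\sum_{i=l}^{k-1}(d-i)$, and (\ref{cutset}) applies.

2. If $l=0$ and $y=0$, then $x\ge B_k/\alpha_k=k$, and (\ref{cutset}) applies again.

3. Otherwise, use the fact that two constraints are tight at a vertex. If $l\ge1$, at least one of them belongs to a mode, and all modes are at most $m\le k-1$. If $l=0$, both belong to modes, and one of these is less than $k$. In either case some $\mu$ satisfies (\ref{tight}). Corollary \ref{low} and Theorem \ref{high} then verify the hypotheses of Theorem \ref{weights}. \qed
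\end{proof}

\begin{corollary}\label{notmsr}
Let $l\ge1$ and $\alpha=(d-k+1)\beta$. Then the secrecy capacity of linear codes is strictly larger than the MSR bound (\ref{msr}).
\end{corollary}

\begin{proof}
For $r=0$ the bound (\ref{msr}) is zero. For $r\ge1$, scale so that $\alpha=r^m(s/r)^k$ and $\beta=r^{m-1}(s/r)^{k-1}$. Then (\ref{msr}) equals $ms^m=B_m$. Since $m<k$, the binomial theorem gives $\alpha_m<\alpha$ and $\beta_m<\beta$. So some $\lambda_m>1$ is feasible in (\ref{LP}). \qed
\end{proof}

\begin{exa}
Let $k=10$, $d=13$ and $l=3$. The first two modes have $(\alpha_\mu,\beta_\mu,B_\mu)=(13,1,49)$ and $(84,12,322)$, and the other five are dominated. For every $n\ge14$ the secrecy capacity of linear codes is
\[
\min\Big\{49\beta,\ \frac{133\alpha+35\beta}{36},\ \frac{23\alpha}6\Big\}.
\]
At the MSR point $\alpha=4\beta$ this is $23\alpha/6\approx3.83\alpha$. The best linear MSR code stores $189\alpha/64\approx2.95\alpha$.
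\end{exa}

\subsection{Further Discussions}

Say that a secure linear code has \emph{weak reconstruction} if any $k$ nodes determine the secret file, but not necessarily the codeword. The bound (\ref{cutset}) remains valid in this model.

\begin{theorem}\label{weak}
Let $(x,y)$ be admissible, and let $\mu$ satisfy (\ref{tight}) with $l(\mu+1)\le k$. Then $B^{(s)}\le x\alpha+y\beta$ also holds under weak reconstruction. Theorem \ref{main} holds in full under weak reconstruction if $l\le1$, or if $k=d$, or if $8d\le9k$ and $2l\le k$.
\end{theorem}

\begin{proof}
The proof of (\ref{rep}) did not use reconstruction, and it suffices to recover (\ref{perK}). Take the $t_j$ to be independent indeterminates over $\F$. Fix $K$, let $C_0\subseteq C$ consist of the codewords that vanish on $K$, and let $\cC_0$ be the restriction of the family $\cC_K$ to $C_0$. Let $\rho$ be the average of $\dim(C_0\cap C^F)$ over the $l$-subsets $F$ of $K$.

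The contents $W_K$ of the nodes in $K$ determine $D$. So $B^{(s)}\le H(W_K|S^F)\le\dim C^F-\dim(C_0\cap C^F)$, and we may subtract $\rho$ from the right side of (\ref{start}). We show that (\ref{hbound}) holds with $\rho$ added to its right side.

By Theorem \ref{convex}, $\hat h(e)=\sum_{v=1}^u\omega_v(v-e)^+$ with $\omega_v\ge0$ and $\sum_vv\omega_v=\hat h(0)=1$. By (\ref{divide}),
\[
\dim M_{v-1}(\cC_K)\le\sum_{i\in K}\dim M_{v-2}(\cV_{i,K\setminus i})+\dim M_{v-1}(\cC_0).
\]
In view of Lemma \ref{basis}, it is enough to prove $\dim M_{v-1}(\cC_0)\le v\rho$ for $v\le u$.

Since $lv\le k$, there are disjoint $l$-subsets $F_1,\dots,F_v$ of $K$. In the linear system that defines $M_{v-1}(\cC_0)$, drop the conditions for all other $j$, and specialize $t_j=\tau_a$ for $j\in F_a$, with distinct $\tau_1,\dots,\tau_v$. Neither step lowers the dimension of the solution space. A polynomial of degree less than $v$ is given freely by its values at the $\tau_a$, so the new dimension is $\sum_a\dim(C_0\cap C^{F_a})$. Averaging over the choice of the $F_a$ gives $v\rho$. This proves the first assertion.

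If $l\le1$, the condition $l(\mu+1)\le k$ always holds. If $k=d$, any $k$ nodes can repair all others, so the two models coincide. Finally let $8d\le9k$ and $2l\le k$. If $l(\mu+1)>k$, then $\mu\ge2$, and (\ref{rate}) gives $d/k>\frac12(1+1/\mu)^\mu\ge9/8$, a contradiction. \qed
\end{proof}

We leave two questions open.

\begin{question}
Does (\ref{LP}) remain the capacity under weak reconstruction for all parameters, and for nonlinear codes?
\end{question}

\begin{question}
What is the capacity against an $(l_1,l_2)$-eavesdropper with $l_1>0$, for general $k<d$? Theorem \ref{main} with $l=l_1+l_2$ gives a lower bound.
\end{question}

\section{CONCLUSION}

We have determined the secrecy capacity of linear exact-repair regenerating codes against an eavesdropper on the repair data of $l$ nodes, for every choice of parameters. The capacity does not depend on $n$. It is attained by stable codes with the cascade parameters, and for $l\ge1$ it exceeds what linear MSR codes can offer. The converse rests on the minimal indices of the repair maps, which allow coded repair data to be counted much as uncoded symbols are.

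\end{document}
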